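# LATENT HEAT WITHOUT A CONVEX INTRUDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-order transition is commonly identified in a finite system by a region of positive curvature of Boltzmann's entropy, the convex intruder. I prove that this signal is not necessary, even for finite-range interactions and periodic boundary conditions. In every dimension $d\ge3$ there is a translation-invariant crystal of Ising spins and harmonic phonons that has a latent heat, although its entropy has strictly negative curvature at every energy and every size. Its energy distribution has a single peak at every temperature. Its microcanonical and canonical heat capacities agree asymptotically, uniformly through the transition. In a second example, with a conserved particle number, the entropy is jointly concave in energy and particle number. I also give a curvature criterion that is necessary and sufficient for a latent heat in all finite-range spin-phonon systems.

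## I. INTRODUCTION

The entropy of a finite isolated system need not be a concave function of its conserved quantities. Gross [1] based a classification of phase transitions on this fact. A pure phase is a region where the largest eigenvalue $\lambda_1$ of the Hessian of the entropy is negative, and a first-order transition is a region where $\lambda_1>0$. The argument is that a Yang-Lee singularity with a latent heat comes with a two-peaked energy distribution, and two peaks require a convex stretch between them.

The absence of a general proof of necessity was noted early [2]. Necessity was later asserted for phase separation with forces of any range [3], and bimodality was proposed as equivalent to the Yang-Lee definition [4]. The two peaks are a standard numerical test [5]. They are rigorously established in Pirogov-Sinai theory, where finitely many phases are separated by costly interfaces [6]. Yoneta and Shimizu [7] argue that concavity is always broken in short-range systems, assuming that phase boundaries dominate the finite-size effects. Sufficiency is known to be delicate, since convex dips are also seen at continuous transitions [8].

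The closest objection to necessity is Touchette's [9]. He showed that an entropy function with an affine part can produce first-order Yang-Lee zeros without bimodality. This does not decide the sign of the finite-size curvature for a short-range Hamiltonian, where surface terms are expected to bend the affine part. Kittel's zipper [10] has a linear entropy, but it relies on forbidden configurations and a distinguished end. Broad order-parameter distributions also occur at field-driven transitions with a continuous symmetry [11].

This paper contains three results:

- For finite-range spin-phonon systems, a latent heat is equivalent to the *flattening* of the entropy: its mean curvature on some fixed energy window is $O(1/L)$, where $L$ is the linear size (Sec. III).
- The sign of that curvature cannot serve as the criterion. In every $d\ge3$ there is such a system with a latent heat and strictly negative curvature at all energies and all sizes (Sec. IV). This is the main result.
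- The two-variable criterion $\lambda_1>0$ fails as well, in an exactly solvable model with cubic symmetry (Sec. V).

I know of no earlier example of the second kind with bounded finite-range spin interactions and no forbidden configurations.

## II. BOLTZMANN'S ENTROPY AND THE CANONICAL ENERGY DISTRIBUTION

Take the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $N=L^d$ sites. Each site carries a spin with finitely many values and $k\ge1$ oscillators. There are $\nu=kN$ oscillators in all. For a spin configuration $\eta$ the Hamiltonian is

$$H=U(\eta)+\sum_{j=1}^{\nu}\frac{p_j^2}{2m_j(\eta)}+\frac12\,q\cdot Aq. \tag{1}$$

Here $A$ is a positive definite, translation-invariant matrix of finite range, for example nearest-neighbour springs with on-site pinning. Both $U$ and $W=\frac12\sum_j\ln m_j$ are sums of translates of a fixed real function of finitely many spins. I call (1) a *spin-phonon system*.

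Integrate $\delta(E-H)$ over $q,p$ and sum over $\eta$. Up to an additive constant, which I drop, Boltzmann's entropy and the partition function are

$$S_L(E)=\ln\sum_\eta e^{W(\eta)}\frac{(E-U(\eta))_+^{\nu-1}}{\Gamma(\nu)},\qquad Z_L(\beta)=\beta^{-\nu}\sum_\eta e^{W(\eta)-\beta U(\eta)}. \tag{2}$$

In the canonical ensemble $H=U+G$. The spins have weight $e^{W-\beta U}$, and $G$ is an independent sum of $\nu$ exponential variables of mean $1/\beta$. The density of $H$ is

$$p_\beta(E)=e^{S_L(E)-\beta E}/Z_L(\beta). \tag{3}$$

Thus $S_L''=(\ln p_\beta)''$ for every $\beta>0$.

Let $E_L(\beta)$ and $V_L(\beta)$ be the mean and variance of $H$. As $\beta$ increases from $0$ to $\infty$, the mean decreases continuously from $\infty$ to the ground-state energy.

The limit $\phi(\beta)=\lim N^{-1}\ln Z_L(\beta)$ exists and is convex. A *first-order transition* is a point $\beta_t$ at which

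$$e_1=-\phi'(\beta_t+)<e_3=-\phi'(\beta_t-).$$

The latent heat is $e_3-e_1$, and $(e_1,e_3)$ is the *coexistence interval*. Below, $c$ and $C$ denote positive constants that are independent of $L$ and may change from line to line.

## III. PHASE TRANSITIONS AND THE MEAN CURVATURE OF THE ENTROPY

Put $s_L(e)=S_L(Ne)/N$. For a window $[a,b]$ above the ground-state energy per site, define

$$\kappa_L(a,b)=\frac{4}{(b-a)^2}\Big[s_L(a)-2s_L\Big(\frac{a+b}2\Big)+s_L(b)\Big]. \tag{4}$$

This is the average of $s_L''$ over the window with a triangular weight.

**Theorem 1.** *Consider any spin-phonon system in $d\ge2$.*

*(a) If $[a,b]$ lies inside a coexistence interval, then $|\kappa_L(a,b)|\le C/L$.*

*(b) If $[a,b]$ is not contained in the closure of a coexistence interval, then $\kappa_L(a,b)$ has a strictly negative limit.*

*Hence there is a latent heat if and only if $L\kappa_L$ stays bounded on some window.*

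The proof uses standard cut-and-paste estimates. I give it because it shows exactly what survives of the curvature criterion.

*Proof of (a).* Tile a torus of side $nL$ by cubes of side $L$ and let $n\to\infty$. Only interactions crossing the faces of the cubes change, so

$$|\ln Z_L(\beta)-N\phi(\beta)|\le CL^{d-1}, \tag{5}$$

locally uniformly in $\beta$.

Fix $e\in(e_1,e_3)$, and put $u=e-k/\beta_t$ and $u_3=e_3-k/\beta_t$. Let $\mathbb P$ be the spin measure at $\beta_t$. For small $\delta>0$, convexity and (5) give

$$\langle e^{\delta U}\rangle\ge\exp(\delta Nu_3-C_1L^{d-1}).$$

Choose $\delta=(C_1+1)/[(u_3-u)L]$. The right side then equals $\exp(\delta Nu+L^{d-1})$. Since $|U|\le CN$, we also have

$$\langle e^{\delta U}\rangle\le e^{\delta Nu}+e^{C\delta N}\,\mathbb P(U\ge Nu).$$

Therefore $\mathbb P(U\ge Nu)\ge e^{-CL^{d-1}}$. The same argument with negative $\delta$ gives this bound for $\mathbb P(U\le Nu)$.

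Now take independent configurations $\eta,\eta'$ and exchange their first $j$ layers. This is a bijection on pairs, and it changes their joint weight by a factor of at most $e^{CL^{d-1}}$. As $j$ runs from $0$ to $L$, the second configuration passes from $\eta'$ to $\eta$, and its energy moves in steps of at most $CL^{d-1}$. If $U(\eta')\le Nu\le U(\eta)$, some step lands within $CL^{d-1}$ of $Nu$. A union bound over $j$ gives

$$\mathbb P(U\ge Nu)\,\mathbb P(U\le Nu)\le(L+1)e^{CL^{d-1}}\,\mathbb P\big(|U-Nu|\le CL^{d-1}\big).$$

By Stirling's formula, the density of $G$ at $(1+\theta)\nu/\beta$ is at least $c\nu^{-1/2}e^{-\nu\theta^2}$ for $|\theta|\le\frac12$. Taking $\theta=O(1/L)$ yields $p_{\beta_t}(Ne)\ge e^{-CL^{d-1}}$.

On the other hand $p_\beta\le\beta$, because $H$ has an independent exponential summand. With (3) and (5),

$$s_L(e)=\beta_te+\phi(\beta_t)+O(1/L). \tag{6}$$

The linear part cancels in (4), which proves (a).

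*Proof of (b).* Let $s(e)=\inf_{\beta>0}[\beta e+\phi(\beta)]$. The bound $p_\beta\le\beta$ gives $\limsup s_L\le s$.

Suppose $e=-\phi'(\beta)$ at a point where $\phi$ is differentiable. Then $U/N\to e-k/\beta$ in probability, so the Stirling bound gives $p_\beta(Ne)\ge e^{-o(N)}$. Hence $s_L(e)\to s(e)$.

Together with (6), this covers every energy except the countably many endpoints of coexistence intervals. Convergence extends to those points because $s_L$ is increasing and $s$ is continuous. Finally, the concave function $s$ has zero second difference on $[a,b]$ only if it is affine there. By Legendre duality, this happens only within a closed coexistence interval. ∎

Theorem 1 leaves the sign of $\kappa_L$ open in case (a). The criterion of Ref. [1] asserts that positive curvature must occur. The next section shows that it need not.

## IV. EQUILIBRIUM OF A LAYERED SPIN-PHONON CRYSTAL

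### A. The model and its entropy

Let $d\ge3$, $K_c=\frac12\ln(1+\sqrt2)$ and $K>K_c$. Each site carries two spins $\sigma_x,\tau_x=\pm1$. One oscillator at $x$ has mass $e^{2w_x}$ and the others have mass $1$. Set

$$U=\sum_x(\sigma_x+\tau_x),\qquad w_x=2(\sigma_x+\tau_x)+\sum_{i=1,2}\big(K\sigma_x\sigma_{x+\hat e_i}+K_c\tau_x\tau_{x+\hat e_i}\big). \tag{7}$$

Balancing an energy against an entropic field in this way is familiar from spin-crossover models [12].

The springs may connect the crystal in all directions, but the spin weight $e^{W-\beta U}$ factorizes. There are $P=L^{d-2}$ independent $L\times L$ Ising sheets with coupling $K$, and $P$ more with coupling $K_c$. All of them are periodic and feel the field

$$z=2-\beta.$$

**Theorem 2.** *For the system (7) the following hold.*

*(a) For every $k\ge1$ there is a first-order transition at $\beta_t=2$. Its coexistence interval is $(k/2-m_*,\,k/2+m_*)$, where $m_*=(1-\sinh^{-4}2K)^{1/8}>0$.*

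*(b) There are $L_0$ and $C$, depending only on $d$, such that for all $L\ge L_0$, $k\ge1$ and $\beta>0$,*

$$\big|V_L(\beta)\,S_L''(E_L(\beta))+1\big|\le CL^{-1/8}\le\tfrac12. \tag{8}$$

*In particular, $S_L''<0$ at every energy above the ground state.*

*(c) There is $k_0=k_0(d,K)$ such that, for $k\ge k_0$, one has $S_L''<0$ at every such energy and for every $L\ge3$.*

Part (a) is immediate. The energy per site is $k/\beta$ plus the magnetizations of the two planar Ising models in the field $z$. At $z=0$ the first jumps by $2m_*$, while the critical one is continuous [13].

The idea behind (b) is as follows. Reversing an ordered sheet changes the energy by an amount of order $L^2$. In $d=3$ the phonons broaden the energy only by $L^{3/2}$, which cannot fill the gaps between these levels. The critical sheets supply the missing fluctuations in just the range of fields where they are needed.

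I make this precise with a local limit theorem for two derivatives, uniform in $\beta$. The passage from local limit estimates to log-concavity follows Odlyzko and Richmond [14]. The conditioning used for the characteristic function follows Dobrushin and Tirozzi [15]. In Secs. IV B–D all constants depend at most on $d$.

### B. An upper bound on the fluctuations of a sheet

Define

$$\ell=\min(L,|z|^{-1/2})\quad(|z|\le1),\qquad D=\begin{cases}L\ell,&|z|\le1,\\ L/|z|,&|z|>1.\end{cases}$$

**Lemma 1.** *The magnetization $M$ of a sheet of either kind satisfies $\langle|M-\langle M\rangle|^j\rangle\le CD^j$ for $j=2,3$.*

*Proof.* By symmetry take $z\ge0$. If $z\le L^{-2}$, then $|M|\le L^2=D$ and we are done.

Otherwise, let $m(y)=\langle M\rangle_y/L^2$ in the field $y>0$. This function is concave by the GHS inequality [16], and $\tanh y\le m(y)\le1$ by Griffiths' inequality. Hence

$$\operatorname{Var}_yM=L^2m'(y)\le\frac{2L^2}{y}\Big(1-\tanh\frac y2\Big)\le\frac{4L^2e^{-y}}y.$$

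For $y\ge z/2$ this is at most $8D^2$. Integrating twice in the field gives

$$\ln\big\langle e^{\lambda(M-\langle M\rangle)}\big\rangle_z\le4\lambda^2D^2\qquad(|\lambda|\le z/2).$$

Since $zD\ge1$, we may take $\lambda=\pm1/(2D)$. Then $\langle e^{|M-\langle M\rangle|/2D}\rangle\le2e$, which bounds both moments. ∎

### C. A lower bound on the fluctuations of a critical sheet

I use two published facts about the critical square-lattice Ising model and its random-cluster (FK) representation [17].

- **Crossing bound** [18, Theorem 1]. For rectangles of bounded aspect ratio, the probability of an open crossing is bounded away from $0$ and $1$, uniformly in the size and the boundary conditions.
- **Two-point function** [19, Theorem 1.1]. In a square of side $r$ with free boundary conditions, $r^{1/4}\langle\tau_x\tau_y\rangle$ converges to a positive continuous function of $x/r$ and $y/r$. The convergence is uniform when these points stay away from each other and from the boundary.

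Summing the second statement over two separated subsquares gives

$$\sum_{x,y}\langle\tau_x\tau_y\rangle^{\rm free}\ge cr^{15/4}. \tag{9}$$

**Lemma 2.** *Let $B$ be an $r\times r$ square at coupling $K_c$ and zero field, with arbitrary fixed spins on its outer boundary. Then its magnetization satisfies $\operatorname{Var}M_B\ge cr^{15/4}$.*

*Proof.* It suffices to treat large $r$, since the finitely many remaining cases all have positive variance.

In the Edwards-Sokal coupling, the bonds have the wired FK law conditioned on the decreasing event that no path joins boundary spins of opposite sign. Given the bonds, the clusters not touching the boundary receive independent fair signs.

Let $B'$ be the concentric square of side $\lfloor r/2\rfloor$. Let $F$ be the event that no open path joins $B'$ to the boundary. Such a path would cross one of four rectangles surrounding $B'$. The crossing bound and the FKG inequality therefore give $F$ a wired probability of at least $c$. Since $F$ is decreasing, conditioning on the decreasing event above can only raise this probability.

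Now condition on the set $\Gamma$ of sites not connected to the boundary. The bonds inside $\Gamma$ have the free FK law, and on $F$ we have $\Gamma\supset B'$. Monotonicity in the domain and (9) give

$$\operatorname{Var}M_B\ge\Big\langle\sum_{\text{clusters }\mathcal C\subset\Gamma}|\mathcal C|^2\Big\rangle\ge\mathbb P(F)\sum_{x,y\in B'}\langle\tau_x\tau_y\rangle^{\rm free}_{B'}\ge cr^{15/4}.\qquad∎$$

**Lemma 3.** *Let $X=\sum_x\tau_x$ be the total magnetization of the critical sheets. For $|z|\le1$ and $|\omega|\le1$,*

$$|\langle e^{i\omega X}\rangle|\le\exp\Big[-cN\min\big(\ell^{7/4}\omega^2,\ |\omega|^{9/8}\big)\Big]. \tag{10}$$

*Proof.* Put $\rho=\min(\ell,|\omega|^{-1/2})$ and $r=\max(1,\lfloor\rho/2\rfloor)$. Then $\rho/4\le r\le\rho$ and $r\le L/2$. Moreover $r^2|z|\le1$ and $r^2|\omega|\le1$.

In each critical sheet place at least $L^2/(16r^2)$ squares of side $r$, separated by corridors of unit width. Condition on all spins outside the squares. The squares are then independent.

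In one square $|zM_B|\le1$, so the field changes every probability by a factor between $e^{-2}$ and $e^2$. A variance is the minimum over $a$ of the mean of $(M_B-a)^2$. Hence Lemma 2 remains valid in the field, with a smaller constant.

Let $M_B'$ be an independent copy of $M_B$. We have $|\omega(M_B-M_B')|\le2$, and $1-\cos t\ge t^2/3$ for $|t|\le2$. Thus

$$|\langle e^{i\omega M_B}\rangle|^2=\langle\cos\omega(M_B-M_B')\rangle\le1-\tfrac23\omega^2\operatorname{Var}M_B\le e^{-c\omega^2r^{15/4}}.$$

Multiply over the at least $N/(16r^2)$ squares and average over the conditioning. The result is $\exp(-cN\omega^2r^{7/4})$, which gives (10). ∎

### D. The curvature at large sizes

The energy $H$ is a sum of $2P$ sheet magnetizations and $\nu$ exponential variables, all independent. Write $V=V_L(\beta)$, and let $T$ be the sum of the third absolute central moments of these summands. Introduce the comparison scale

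$$v=\nu/\beta^2+N\ell^{7/4}\,\mathbf 1_{\{|z|\le1\}}.$$

For $|z|\le1$ we have $PD^2=N\ell^2\le L^{1/4}v$. For $|z|>1$ we have $\beta\le3|z|$, so $PD^2=N/z^2\le9v$. In both cases $PD^2\le9L^{1/4}v$.

Lemma 1 now bounds $V$ from above, and (10) with $\omega\to0$ bounds it from below:

$$cv\le V\le CL^{1/4}v. \tag{11}$$

Since $P\ge L$, Lemma 1 also gives

$$T\le C\big[P^{-1/2}(PD^2)^{3/2}+\nu^{-1/2}(\nu/\beta^2)^{3/2}\big]\le CL^{-1/8}v^{3/2}. \tag{12}$$

So the Lyapunov ratio $\Lambda=T/V^{3/2}$ is at most $CL^{-1/8}$.

Let $f(t)$ be the characteristic function of $(H-E_L)/\sqrt V$. The classical estimate for independent summands [20, Ch. V, Lemma 1] states that

$$|f(t)-e^{-t^2/2}|\le16\Lambda|t|^3e^{-t^2/3}\qquad\text{for }|t|\le1/(4\Lambda). \tag{13}$$

It remains to control larger $t$. Put $\omega=t/\sqrt V$ and $\chi(\omega)=|\langle e^{i\omega H}\rangle|$. By (11) and (12), the condition $|t|>1/(4\Lambda)$ implies

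$$|\omega|>\frac V{4T}\ge\omega_0:=cL^{1/8}v^{-1/2}.$$

For large $L$, therefore,

$$J:=\int_{|t|>1/(4\Lambda)}(1+t^2)|f(t)|\,dt\le2V^{3/2}\int_{|\omega|>\omega_0}\omega^2\chi(\omega)\,d\omega.$$

The phonons alone give $\chi(\omega)\le(1+\omega^2/\beta^2)^{-\nu/2}$. There are two cases.

*The phonons dominate: $\nu/\beta^2\ge v/2$.* Put $u=\omega\sqrt v$. Since $(1+x/\nu)^\nu$ increases with $\nu$, and $\nu\ge12$,

$$\chi\le\big(1+u^2/2\nu\big)^{-\nu/2}\le(1+u^2/24)^{-6}.$$

Using (11), we find

$$J\le CL^{3/8}\int_{cL^{1/8}}^\infty u^{-10}\,du\le CL^{-3/4}.$$

*The critical sheets dominate: $\nu/\beta^2<v/2$.* Then $|z|\le1$, so $1\le\beta\le3$. Also $v\le2N\ell^{7/4}$, and hence $V\le CL^{d+2}$.

For $\omega_0<|\omega|\le1$ apply (10). Its first exponent satisfies $N\ell^{7/4}\omega^2\ge v\omega_0^2/2\ge cL^{1/4}$. The second exponent is the smaller one only if $|\omega|\ge\ell^{-2}$, and then

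$$N|\omega|^{9/8}\ge N\ell^{-9/4}\ge L^{3/4}.$$

So $\chi\le e^{-cL^{1/4}}$ on this range. For $|\omega|>1$ we have $\chi\le(1+\omega^2/9)^{-\nu/2}$, whose integral against $\omega^2$ is at most $Ce^{-cN}$. Thus $J$ is smaller than any power of $1/L$.

Combining both cases with (13) and the Gaussian tail, we obtain

$$\int(1+t^2)\,|f(t)-e^{-t^2/2}|\,dt\le CL^{-1/8}, \tag{14}$$

uniformly in $\beta$ and $k$.

Let $g$ be the density of $(H-E_L)/\sqrt V$. By Fourier inversion, $g$, $g'$ and $g''$ differ from their standard Gaussian values by at most $CL^{-1/8}$. Equation (3) then gives

$$V\,S_L''(E_L(\beta))=(\ln g)''(0)=-1+O(L^{-1/8}).$$

Every energy above the ground state equals $E_L(\beta)$ for some $\beta$. This proves Theorem 2(b).

### E. The curvature at small sizes

Fix one of the finitely many sizes $L<L_0$. Measure energies from the ground state, and put $y=U-\min U$ and $n=\nu-1$. For $E>0$, let $\langle\cdot\rangle_E$ denote the average with weights proportional to $e^W(E-y)_+^{n-2}$. Differentiating (2) twice shows that $S_L''(E)<0$ is equivalent to

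$$n\operatorname{Var}_E(y)<\langle(E-y)^2\rangle_E. \tag{15}$$

Let $R=\sum_\eta e^W/\sum_{\eta:\,y=0}e^W$, which does not depend on $k$. The event $y=0$ has probability at least $1/R$, so the right side of (15) is at least $E^2/R$.

For the left side, use $(1-y/E)_+^{n-2}\le e^{-(n-2)y/E}$ and $y^2e^{-by}\le b^{-2}$. They give

$$\operatorname{Var}_E(y)\le\langle y^2\rangle_E\le\frac{RE^2}{(n-2)^2}.$$

Hence (15) holds for all $E>0$ once $(n-2)^2>nR^2$. A single choice of $k_0$ ensures this for all $L<L_0$. Part (b) is uniform in $k$ and covers the other sizes. This proves Theorem 2(c). ∎

### F. What replaces the intruder

By (3), the energy distribution is strictly log-concave and has one peak at every temperature. The caloric curve never bends back.

The estimate (14) also gives $S_L'(E_L(\beta))=\beta+O(L^{-1/8}V^{-1/2})$. Since $V\ge\nu/\beta^2$, it follows from (8) that

$$-\frac{(S_L')^2}{S_L''}=\beta^2V_L(\beta)\,\big[1+O(L^{-1/8})\big]. \tag{16}$$

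So the microcanonical and canonical heat capacities have ratio tending to one, uniformly through the transition.

The coexistence energies correspond to $\beta>1$, because $E_L(1)\ge N(k+2\tanh1)$. There $V\le kN+2L^{d+2}$. For $L\ge L_0$, (8) gives throughout the coexistence interval

$$s_L''(e)\le-\frac1{2(k+2L^2)}. \tag{17}$$

For fixed $k$, the entropy $S_L$ therefore rises *above* its chord across this interval by at least $cL^{d-2}$.

## V. EQUILIBRIUM OF A TWO-COMPONENT FIELD WITH CONSERVED PARTICLE NUMBER

The criterion of Ref. [1] concerns the full Hessian in energy and particle number. The next model tests this form. It has no layers and no critical coupling. It is a relative of the spherical model [21, 11], so its amplitudes are unbounded and its transition depends on the conservation law.

Each site carries two complex canonical amplitudes $a_x,b_x$ and one oscillator:

$$H=\sum_{\langle xy\rangle}\big(|a_x-a_y|^2+|b_x-b_y|^2\big)+\sum_x\Big(|b_x|^2+\tfrac12e^{-2|b_x|^2}p_x^2+\tfrac12q_x^2\Big). \tag{18}$$

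The dynamics conserves $Q=\sum_x(|a_x|^2+|b_x|^2)$. Let $S_L(E,Q)$ be Boltzmann's entropy with both quantities fixed. Define

$$\varepsilon_\theta=2\sum_{i=1}^d(1-\cos\theta_i),\qquad\rho_c=\int_\theta\varepsilon_\theta^{-1},$$

where $\int_\theta$ is the normalized integral over the Brillouin zone. The constant $\rho_c$ is finite for $d\ge3$.

**Theorem 3.** *For every $L\ge3$, the entropy $S_L(E,Q)$ is jointly concave, so $\lambda_1\le0$ wherever the Hessian exists. Nevertheless, for $d\ge3$ and fixed density $Q/N=\rho>2\rho_c$, there is a first-order transition at $\beta=1$ with latent heat $\rho-2\rho_c$ per site.*

*Proof.* Rescale $p_x=e^{|b_x|^2}p_x'$, which produces the Jacobian $\exp\sum_x|b_x|^2$. Introduce the mode occupations $A_\theta=|\hat a_\theta|^2$ and $B_\theta=|\hat b_\theta|^2$, and the oscillator energies $u_x$. After integrating out all angles,

$$e^{S_L(E,Q)}\propto\int_{\mathbb R_+^{3N}}e^{\sum B_\theta}\;\delta\Big(E-\sum\big[\varepsilon_\theta A_\theta+(\varepsilon_\theta+1)B_\theta\big]-\sum u_x\Big)\,\delta\Big(Q-\sum[A_\theta+B_\theta]\Big).$$

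This is the image of a log-concave density under a linear map onto $\mathbb R^2$, with bounded fibres in the orthant. Such an image is log-concave by Prékopa's theorem [22], which proves the first claim.

For the second claim, take the Laplace transform in $E$ and put $z=1-\beta\ne0$. The mode weights are $e^{-\beta\varepsilon A}$ and $e^{-(\beta\varepsilon-z)B}$. If $z>0$, use the constraint to write $e^{z\sum B}=e^{zQ}e^{-z\sum A}$.

For either sign of $z$, one component now has rates $\beta\varepsilon_\theta+|z|$ and the other has rates $\beta\varepsilon_\theta$. Integrating the delta function over the zero mode of the latter gives

$$Z_L(\beta,Q)\propto\beta^{-N}e^{z_+Q}\prod_\theta(\beta\varepsilon_\theta+|z|)^{-1}\prod_{\theta\ne0}(\beta\varepsilon_\theta)^{-1}\;\mathbb P(Y\le Q).$$

Here $z_+=\max(z,0)$, and $Y$ is the sum of the remaining occupations, which are independent exponential variables.

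The mean of $Y/N$ has a limit of at most $2\rho_c/\beta$. For $\beta$ near $1$ this is less than $\rho$. Markov's inequality then keeps $\mathbb P(Y\le Q)$ bounded away from zero, and

$$\phi(\beta)=\text{const}+z_+\rho-2\ln\beta-\int_\theta\ln(\beta\varepsilon_\theta+|z|).$$

The one-sided derivatives at $\beta=1$ give $e_1=3+\rho_c$ and $e_3=3+\rho-\rho_c$. Their difference is $\rho-2\rho_c$. ∎

## VI. CONCLUSION

A latent heat does not force a convex intruder, a two-peaked energy distribution or a negative heat capacity. A classification by the sign of the curvature would call the crystal of Sec. IV a pure phase at every energy and every size, although its free energy has a kink.

Both examples were built for this purpose, and both lack a cost for mixing the phases. In the first, neighbouring sheets choose their phases independently. In the second, the condensate is shared freely between two components. Neither conflicts with the usual picture of boiling or with Pirogov-Sinai theory. They show that the interface assumption in Refs. [3, 7] does not follow from a latent heat and a short interaction range.

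The criterion that holds for all spin-phonon systems is Theorem 1. A first-order transition is signalled by a mean curvature $\kappa_L\ge-C/L$ on a fixed energy window. By (17), this threshold cannot be replaced by zero, or by any quantity that is $o(L^{-2})$.

I have not determined the optimal threshold between $L^{-1}$ and $L^{-2}$. It also remains open whether a spin-phonon system in two dimensions can have a latent heat without an intruder.
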